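# A short proof of the second-order entropy bound for unadjusted generalized Hamiltonian Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camrud, Durmus, Monmarché and Stoltz proved that, under a log-Sobolev inequality, unadjusted generalized Hamiltonian Monte Carlo with step size $\delta$ converges in relative entropy up to a bias of order $\delta^4$. We give a short, self-contained proof with the same rate and a slightly smaller bias constant. We follow the score of the chain as a random vector. Along Verlet steps it solves a linear recursion up to $O(\delta^3)$, and the Hessian in that recursion acts only on the component that the refreshment dissipates. The triangle inequality in $L^2$ then replaces the Jacobian expansions and block-matrix estimates of the original proof.

## 1. The theorem

Let $U\in C^3(\mathbb R^d)$ with $e^{-U}$ integrable, let $\pi\propto e^{-U}$, and let $\varphi$ be the standard Gaussian density on $\mathbb R^d$. Put
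$$H(x,v)=U(x)+\tfrac12|v|^2,\qquad \mu=\pi\otimes\varphi\propto e^{-H}.$$
The Verlet step $\Phi_s(x,v)=(x',v')$ of size $s$ is
$$w=v-\tfrac s2\nabla U(x),\qquad x'=x+sw,\qquad v'=w-\tfrac s2\nabla U(x').\tag{1}$$

Fix $\delta>0$, an integer $K\ge1$ and $\eta\in[0,1)$. Let $\mathsf V$ be the Markov kernel that applies $\Phi_\delta$. Let $\mathsf D$ be the refreshment kernel, which replaces $v$ by $\eta v+\sqrt{1-\eta^2}\,G$ with an independent $G\sim\varphi$. Set
$$\nu_n=\nu_0(\mathsf D\mathsf V^K)^n,\qquad T=K\delta,\qquad \gamma=(1-\eta)/T .$$

For a probability measure $\nu=h\mu$, the relative entropy and Fisher information are
$$\mathcal H(\nu)=\int\log h\,d\nu,\qquad \mathcal I(\nu)=\int|\nabla\log h|^2\,d\nu .$$
As usual, $\nabla\log h=\nabla h/h$ with a weak gradient, and $\mathcal I(\nu)=\infty$ unless $h\in W^{1,1}_{\rm loc}$. The assumptions are those of [1], with its normalization $L=1$.

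**(H1)** $|\nabla^2U(x)|\le1$ for all $x$, in operator norm.

**(H2)** There are norms $N_3,N_4$ on $\mathbb R^d$ such that, for all $x,y,z$,
$$|(\nabla^2U(x+y)-\nabla^2U(x))z|\le N_3(y)N_3(z),$$
$$\big|\nabla U(x+y)-\nabla U(x)-\tfrac12\big(\nabla^2U(x)+\nabla^2U(x+y)\big)y\big|\le N_4(y)^3 .$$

**(H3)** Writing $g=\nabla U(x)$, let
$$\mathbf M(x,v)=|v|^2+|g|^2+N_3(v)^4+N_3(g)^4+N_4(v)^6+N_4(g)^6 .$$
There are $\rho,C_1,C_2>0$ and a function $\mathfrak W\ge0$ such that, for all $n\ge0$ and $0\le k\le K$,
$$(\mathsf D\mathsf V^K)^n\,\mathsf D\mathsf V^k\,\mathbf M\le C_1e^{-\rho nT}\mathfrak W+C_2 .$$

**(LSI)** Relative entropy with respect to $\pi$ is at most $C_{\rm LS}$ times Fisher information with respect to $\pi$.

**Theorem.** *Assume (H1)–(H3), (LSI), $T\le1/10$ and $\mathcal I(\nu_0)<\infty$. Put*
$$a=\frac{\gamma}{7+3(\gamma+3)^2},\qquad \kappa=\frac{a}{3\max(C_{\rm LS},1)+6a},\qquad \theta=\max\big(e^{-\rho},(1+\kappa T)^{-1/T}\big).$$
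*Then, for all $n\ge0$,*
$$\mathcal H(\nu_n)\le(1+\kappa T)^{-n}\big[\mathcal H(\nu_0)+2a\,\mathcal I(\nu_0)\big]+\frac{\delta^4}{a}\Big[nT\theta^{nT}C_1\nu_0(\mathfrak W)+\frac{C_2}{\kappa}\Big].\tag{2}$$

This contains Theorem 1 of [1]. That theorem has the same $a,\kappa,\theta$, but it has $\delta^4(9+1/a)$ in place of $\delta^4/a$ and $C_2(\kappa^{-1}+T)$ in place of $C_2/\kappa$. It also assumes that $U\in C^4$ and that $\nu_0$ has moments of all orders. We do not revisit the other results of [1], namely its refined constants and its sufficient conditions for (H2) and (H3).

## 2. Previous work and what is new

Villani [2] proved entropy decay for kinetic Langevin dynamics by adding a twisted Fisher information to the entropy. Ma et al. [3] adapted this to a first-order scheme, and Monmarché [4] to generalized HMC with the exact Hamiltonian flow. The result for the Verlet chain is due to Camrud, Durmus, Monmarché and Stoltz [1]. To my knowledge, theirs is the only earlier proof in this generality.

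Later work either builds on that proof or needs stronger hypotheses. Monmarché and Schuh [5] use its dissipation inequality for mean-field samplers. Bou-Rabee, Mitra and Wibisono [6] obtain entropy bounds for $\eta=0$ from Wasserstein bounds, which they verify for strongly convex $U$. Bou-Rabee [7] discretizes the optimal-transport corrector of Lu [8] and obtains an accelerated rate for the OBABO splitting, again for strongly convex $U$.

The proof in [1, §3] uses six lemmas, three corollaries and an inequality imported from [4]. It involves:

1. transporting matrix-weighted Fisher informations by the adjoint of the $K$-step map;
2. expanding the Jacobian of $\Phi_\delta^{-K}$ with a cubic remainder, by induction on block matrices;
3. bounding the gradient of the $K$-step energy error;
4. bounding from below a state-dependent $2d\times2d$ matrix that contains $\eta^{-1}$ and $\eta^{-2}$;
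5. a second transport estimate, with the inverse Jacobian, to move the dissipation to the end of the trajectory;
6. a limiting argument for $\eta=0$.

**The contribution of this note is a proof without these steps.** The gradient of the log-density solves a linear recursion exactly, and $\nabla H$ solves the same recursion up to one-step Taylor remainders. Their sum is the score (Lemma 2). A whole trajectory can then be compared with free flight by the triangle inequality (Lemma 3), and what remains is one scalar quadratic inequality. The case $\eta=0$ needs no separate treatment, and no regularization of densities is needed.

Several ingredients are not new. We keep the Lyapunov functional of [1, 2, 4]. We also keep from [1] the idea of estimating the entropy error by varying the step size, and our Taylor remainders are one-step versions of those in [1, §3.4]. The projection identity (4) goes back to Stam and Blachman [9]. Inequality (5), which we prove directly, is a reverse local log-Sobolev inequality [10], used for the same purpose in [4]. For diffusions, Fontbona and Jourdain [11] study Fisher information along trajectories.

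Beyond elementary facts, the only result we quote is the following. By the Gaussian log-Sobolev inequality and tensorization [10, Propositions 5.5.1 and 5.2.7], (LSI) implies
$$\mathcal H(\nu)\le\max(C_{\rm LS},1)\,\mathcal I(\nu)\quad\text{for every law $\nu$ on }\mathbb R^{2d}.\tag{3}$$

## 3. Scores

Write $\|Y\|=(\mathbb E|Y|^2)^{1/2}$. If $Z$ has law $\nu=h\mu$, its *score* is the random vector
$$S=(P,Q)=\big(\nabla_x\log h(Z),\,\nabla_v\log h(Z)\big).$$
We write $\mathcal H(Z)$ for $\mathcal H(\nu)$, and likewise for other functionals of the law. Thus $\mathcal I(Z)=\|S\|^2$. The Lyapunov functional is
$$\mathcal L(Z)=\mathcal H(Z)+a\|P+Q\|^2,\qquad\text{so that}\quad \mathcal H\le\mathcal L\le\mathcal H+2a\,\mathcal I .$$
Call $Z$ *regular* if $\mathcal H(Z)$ and $\mathcal I(Z)$ are finite.

Here is the idea of the proof. Along the exact Hamiltonian flow, $\dot P=\nabla^2U\,Q$ and $\dot Q=-P$. The refreshment dissipates a large multiple of $aT\|Q\|^2$, which pays for every term containing $Q$. Without the Hessian term the motion is free flight, which in time $T$ sends $P+Q$ to $(1-T)(P+Q)+TQ$. This contracts $P+Q$, up to another term in $Q$.

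We use two standard facts about weak derivatives. First, $W^{1,1}_{\rm loc}$ functions obey the chain rule under $C^1$ diffeomorphisms, and their gradients vanish almost everywhere on their zero sets. Second:

**(IBP)** If a vector field $Y$ and its weak divergence are Lebesgue integrable, then $\int\operatorname{div}Y=0$.

To see (IBP), test against a cutoff $\chi(\cdot/R)$ and let $R\to\infty$.

## 4. The refreshment

**Lemma 1.** *Let $Z$ be regular, and let $Z_0$ be obtained from $Z$ by a refreshment. Then $Z_0$ is regular. If $(P_0,Q_0)$ is its score, $r=\|P_0+Q_0\|$ and $q=\|Q_0\|$, then*
$$\mathcal L(Z_0)\le\mathcal L(Z)+aT\big(\tfrac23r^2-34q^2\big).$$

*Proof.* Let $Z=(x,v)$ have law $h\mu$ and score $(P,Q)$. With $\sigma=\sqrt{1-\eta^2}$, put
$$Z_0=(x,\eta v+\sigma G),\qquad G_0=\sigma v-\eta G,\qquad \bar Q=\mathbb E[Q\mid Z_0].$$
The map $(Z,G)\mapsto(Z_0,G_0)$ is an orthogonal involution that preserves $\mu\otimes\varphi$. So, relative to $\mu\otimes\varphi$, the pair $(Z_0,G_0)$ has entropy $\mathcal H(Z)$ and density
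$$\tilde h(x,v,y)=h(x,\eta v+\sigma y).$$
The density of $Z_0$ relative to $\mu$ is $\int\tilde h\,\varphi(y)\,dy$. Since $\int|\nabla h|\,d\mu\le\mathcal I(Z)^{1/2}$, we may differentiate under this integral. This gives
$$P_0=\mathbb E[P\mid Z_0],\qquad Q_0=\eta\bar Q.\tag{4}$$

By the chain rule for entropy, $\mathcal H(Z)-\mathcal H(Z_0)$ is the expected entropy, relative to $\varphi$, of the conditional law of $G_0$ given $Z_0$. This conditional law therefore has finite entropy, and hence a mean, almost surely. Applying (IBP) in $y$ to $\nabla_y(\tilde h\varphi)=(\nabla_y\tilde h-y\tilde h)\varphi$ identifies the mean as $\mathbb E[G_0\mid Z_0]=\sigma\bar Q$.

For a law with mean $c$, the entropy relative to $\varphi$ equals $|c|^2/2$ plus the entropy relative to $\varphi(\cdot-c)$, which is nonnegative. Hence
$$\mathcal H(Z)-\mathcal H(Z_0)\ge\tfrac12\sigma^2\|\bar Q\|^2.\tag{5}$$
By (4) and (5), $Z_0$ is regular.

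Now $\frac12\sigma^2=\frac{1+\eta}2\gamma T$, where $\frac{1+\eta}2\ge\max(\eta^2,\frac12)$ and $\gamma\ge a(34+3\gamma^2)$. Since $q=\eta\|\bar Q\|$, (5) yields
$$\mathcal H(Z)-\mathcal H(Z_0)\ge aT\big(34q^2+\tfrac32\gamma^2\|\bar Q\|^2\big).$$
By (4), $\mathbb E[P+Q\mid Z_0]=P_0+Q_0+\gamma T\bar Q$. Jensen's inequality gives
$$\|P+Q\|^2\ge r^2-2\gamma Tr\|\bar Q\|\ge r^2-T\big(\tfrac23r^2+\tfrac32\gamma^2\|\bar Q\|^2\big).$$
Multiply this by $a$ and add it to the previous display. ∎

## 5. The Verlet steps

**Lemma 2 (one step).** *Let $Z_0$ be regular, with $\bar m^2=\mathbb E\,\mathbf M(Z_0)<\infty$. For $0\le s\le1/10$, the vector $Z_s=\Phi_s(Z_0)$ is regular, and its score $S_s=(P_s,Q_s)$ satisfies*
$$\|Q_s-Q_0+sP_0\|\le\tfrac{s^2}2\|Q_0\|+s^3\bar m,\tag{6}$$
$$\|P_s-P_0\|\le\tfrac s2\big(\|Q_0\|+\|Q_s\|\big)+2s^3\bar m,\tag{7}$$
$$\mathcal H(Z_s)-\mathcal H(Z_0)\le\tfrac13s^3\bar m\,\sup_{0\le t\le s}\|S_t\|.\tag{8}$$

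*Proof.* Write $Z_0=(x,v)$ and $Z_s=(x',v')$, with $w$ as in (1). Let $g,A$ be the gradient and Hessian of $U$ at $x$, and let $g',A'$ be those at $x'$.

*The recursion.* If $f_s$ is the Lebesgue density of $Z_s$, then
$$S_s=\nabla\log f_s(Z_s)+\nabla H(Z_s).\tag{9}$$
Put $(\xi,\zeta)=\nabla\log f_0(Z_0)$ and $(\xi',\zeta')=\nabla\log f_s(Z_s)$. The three substeps in (1) are volume-preserving shears.

- A velocity substep turns a density $f$ into $f(x,v+\frac s2\nabla U(x))$. So it sends $(\xi,\zeta)$ to $(\xi+\frac s2\nabla^2U\,\zeta,\ \zeta)$.
- The position substep turns $f$ into $f(x-sv,v)$. So it sends $(\xi,\zeta)$ to $(\xi,\ \zeta-s\xi)$.

Composing the three substeps gives
$$\zeta'=\zeta-s\xi-\tfrac{s^2}2A\zeta,\qquad \xi'=\xi+\tfrac s2(A\zeta+A'\zeta').$$
The vector $\nabla H=(g,v)$ solves the same recursion up to remainders:
$$v'=v-sg-\tfrac{s^2}2Av+\alpha,\qquad g'=g+\tfrac s2(Av+A'v')+\beta.$$
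Substituting $v=w+\frac s2g$ and $v'=w-\frac s2g'$ shows that
$$\alpha=-\tfrac s2(g'-g-sAw)+\tfrac{s^3}4Ag,$$
$$\beta=\big[g'-g-\tfrac s2(A+A')w\big]+\tfrac{s^2}4\big[A'(g'-g)+(A'-A)g\big].$$
By (9), adding the two recursions gives
$$Q_s=Q_0-sP_0-\tfrac{s^2}2AQ_0+\alpha,\qquad P_s=P_0+\tfrac s2(AQ_0+A'Q_s)+\beta.\tag{10}$$

*The remainders.* Let $m=\mathbf M(x,v)^{1/2}$. Since $w=v-\frac s2g$ with $\frac s2\le\frac1{20}$, each of
$$|g|,\quad|w|,\quad N_3(w)^2,\quad N_3(w)N_3(g),\quad N_4(w)^3$$
is at most $(\frac{21}{20})^3m\le\frac65m$. From $g'-g=\int_0^s\nabla^2U(x+tw)w\,dt$, (H1) and (H2), we get
$$|g'-g|\le s|w|,\qquad \max\big(|g'-g-sAw|,\ |g'-g-sA'w|\big)\le\tfrac{s^2}2N_3(w)^2.\tag{11}$$
Using (11), and (H2) once more for $\beta$,
$$|\alpha|\le\tfrac{s^3}4\big(N_3(w)^2+|g|\big)\le s^3m,$$
$$|\beta|\le s^3N_4(w)^3+\tfrac{s^3}4\big(|w|+N_3(w)N_3(g)\big)\le2s^3m.$$
With (10), these bounds prove (6) and (7). In particular $\|S_s\|$ is bounded on $[0,1/10]$.

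*The entropy.* Let $F(x,v)=(v,-\nabla U(x))$, and define the $C^1$ vector field $b_s$ by
$$\partial_s\Phi_s=(F+b_s)\circ\Phi_s .$$
Since $\operatorname{div}F=0$ and every $\Phi_s$ preserves volume, Liouville's formula gives $\operatorname{div}b_s=0$. Differentiating (1) in $s$ gives
$$b_s(Z_s)=\Big(\tfrac s2(g'-g),\ \ \tfrac12(g'-g-sA'w)+\tfrac{s^2}4A'g\Big).$$
By (11), both components have norm at most $\frac35s^2m$, so $|b_s(Z_s)|\le s^2m$. Also $|\nabla H(Z_s)|\le2m$, by (1) and (11). Thus $b_s(Z_s)$ and all terms of (9) lie in $L^2$, and (IBP) gives
$$\mathbb E\big[\nabla\log f_s(Z_s)\cdot b_s(Z_s)\big]=\int\operatorname{div}(f_sb_s)=0.$$
Finally, $f_s(Z_s)=f_0(Z_0)$ and $\nabla H\cdot F=0$. Together with (9), these identities give
$$\begin{aligned}\mathcal H(Z_s)-\mathcal H(Z_0)&=\mathbb E\big[H(Z_s)-H(Z_0)\big]\\&=\int_0^s\mathbb E\big[\nabla H(Z_t)\cdot b_t(Z_t)\big]dt=\int_0^s\mathbb E\big[S_t\cdot b_t(Z_t)\big]dt .\end{aligned}$$
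The Cauchy–Schwarz inequality gives (8). ∎

We now interpolate a whole trajectory. For $t=k\delta+s$ with $0\le k<K$ and $0\le s\le\delta$, put $Z_t=\Phi_s(\Phi_\delta^k(Z_0))$. Let $S_t=(P_t,Q_t)$ be its score.

**Lemma 3 (one trajectory).** *Let $Z_0$ be regular, with $r=\|P_0+Q_0\|$ and $q=\|Q_0\|$. Let $\varepsilon\in[0,\infty)$ satisfy $\delta^4\,\mathbb E\,\mathbf M(Z_{k\delta})\le\varepsilon^2$ for $0\le k<K$, and put*
$$B=\tfrac{10}9(r+2q+3\varepsilon).$$
*Then*
$$\sup_{0\le t\le T}\|S_t\|\le B,\qquad \|P_T+Q_T\|\le r+T(B-2r),\qquad \mathcal H(Z_T)\le\mathcal H(Z_0)+\tfrac13T\varepsilon B .$$

*Proof.* Set
$$u_1=\sup_{0\le t\le T}\|Q_t\|+2\varepsilon,\qquad u_2=r+q+Tu_1+\varepsilon .$$
Both are finite, by $K$ applications of Lemma 2. Summing (7) over the steps gives
$$\|P_t-P_0\|\le tu_1.\tag{12}$$
For $\tau=k\delta$, (6) and (12) give
$$\|Q_{\tau+s}-Q_\tau+sP_0\|\le s\tau u_1+\tfrac{s^2}2u_1+s\varepsilon\le s(Tu_1+\varepsilon).$$
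Summing this over the steps gives
$$\|Q_t-Q_0+tP_0\|\le t(Tu_1+\varepsilon).\tag{13}$$

Since $\|P_0\|\le r+q$, (12) gives $\|P_t\|\le u_2$, and (13) gives $u_1\le q+2\varepsilon+Tu_2$. Adding the definition of $u_2$ to the latter inequality,
$$u_1+u_2\le r+2q+3\varepsilon+T(u_1+u_2).$$
As $T\le1/10$, we obtain $\|S_t\|\le\|P_t\|+\|Q_t\|\le u_1+u_2\le B$.

Next, $P_0+Q_0-TP_0=(1-T)(P_0+Q_0)+TQ_0$. So (12) and (13) give
$$\begin{aligned}\|P_T+Q_T\|&\le(1-T)r+Tq+Tu_1+T(Tu_1+\varepsilon)\\&=r+T(u_1+u_2-2r)\le r+T(B-2r).\end{aligned}$$
The entropy bound is the sum of (8) over the $K$ steps. ∎

## 6. Proof of the theorem

**One transition.** Consider one transition $Z\to Z_0\to Z_T$ of the chain, with $Z$ regular and $r,q,\varepsilon,B$ as in Lemma 3. Lemmas 1 and 3 show that $Z_T$ is regular and, since $T\le1/10$, that
$$\frac{\mathcal L(Z_T)-\mathcal L(Z)}{aT}\le\Big[\tfrac23r^2+2r(B-2r)+\tfrac1{10}(B-2r)^2\Big]-34q^2+\frac{\varepsilon B}{3a}.\tag{14}$$

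The bracket is at most $6(\frac9{10}B-r)^2-\frac25B^2$. Indeed, the difference is
$$\tfrac1{75}\big(670r^2-930rB+327B^2\big),$$
which is nonnegative because $465^2<670\cdot327$. By Young's inequality,
$$6\big(\tfrac9{10}B-r\big)^2=6(2q+3\varepsilon)^2\le34q^2+184\varepsilon^2,\qquad \frac{\varepsilon B}{3a}\le\frac{B^2}{15}+\frac{5\varepsilon^2}{12a^2}.$$
Moreover $a=\gamma/(34+18\gamma+3\gamma^2)\le1/18$, so $184\le7/(12a^2)$. The right side of (14) is therefore at most $-B^2/3+\varepsilon^2/a^2$. Since $\mathcal I(Z_T)\le B^2$, we have proved
$$\mathcal L(Z_T)+\frac{aT}3\,\mathcal I(Z_T)\le\mathcal L(Z)+\frac{T\varepsilon^2}{a}.\tag{15}$$

**Iteration.** Inequality (2) is trivial if $n=0$, or if $n\ge1$ and $\nu_0(\mathfrak W)=\infty$. So assume $\nu_0(\mathfrak W)<\infty$. By (3), $\nu_0$ is regular. By (H3) and induction, every $\nu_j$ is regular, and (15) holds for the transition from $\nu_j$ to $\nu_{j+1}$ with
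$$\varepsilon^2=\varepsilon_j^2:=\delta^4\big(C_1e^{-\rho jT}\nu_0(\mathfrak W)+C_2\big).$$
By (3) again,
$$\kappa\mathcal L\le\kappa\big(\max(C_{\rm LS},1)+2a\big)\,\mathcal I=\tfrac a3\,\mathcal I .$$
Hence $(1+\kappa T)\mathcal L(\nu_{j+1})\le\mathcal L(\nu_j)+T\varepsilon_j^2/a$, and so
$$\mathcal L(\nu_n)\le(1+\kappa T)^{-n}\mathcal L(\nu_0)+\frac Ta\sum_{j=0}^{n-1}(1+\kappa T)^{-(n-j)}\varepsilon_j^2 .$$
Finally,
$$(1+\kappa T)^{-(n-j)}e^{-\rho jT}\le\theta^{nT},\qquad T\sum_{i\ge1}(1+\kappa T)^{-i}=\frac1\kappa .$$
Together with $\mathcal H\le\mathcal L\le\mathcal H+2a\,\mathcal I$, these give (2). ∎
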